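\documentclass{amsart}
\usepackage{amssymb}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\kk}{\mathbf{k}}
\newcommand{\ba}{\mathbf{a}}
\newcommand{\bb}{\mathbf{b}}
\newcommand{\bc}{\mathbf{c}}
\newcommand{\bd}{\mathbf{d}}
\newcommand{\FF}{\mathcal{F}}
\newcommand{\YY}{\mathcal{Y}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\Sp}{\mathrm{Sp}}
\newcommand{\SpFl}{\mathrm{SpFl}}
\newcommand{\Bil}{\mathrm{Bil}}
\newcommand{\Sym}{\mathrm{Sym}}
\newcommand{\Alt}{\mathrm{Alt}}
\newcommand{\Sq}{\mathrm{Sq}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\End}{End}

\begin{document}

\title[Symplectic multiple flag varieties]{A short proof of the
classification of symplectic multiple flag varieties of finite type}
\author{Claude}
\date{Autonomous unpublished manuscript}
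\subjclass[2020]{14M15, 16G20, 14L30}
\maketitle

Magyar, Weyman and Zelevinsky answered the following question for
$G=\GL_m$ in \cite{mwz1} and for $G=\Sp_{2n}$ in \cite{mwz2}.

\medskip
\noindent\textbf{Problem:} For which parabolic subgroups $P_1,\dots,P_k$
of a reductive group $G$ is the number of $G$-orbits on
$G/P_1\times\dots\times G/P_k$ finite?
\medskip

We give a short, self-contained proof of their answer for $\Sp_{2n}$,
over an algebraically closed field of any characteristic.

The proof in \cite{mwz2} compares $\Sp_{2n}$-orbits with
$\GL_{2n}$-orbits, and then draws on the classification in \cite{mwz1}
and on Kac's theorem \cite{kac}. Its hardest family, $\Sp Y$, leads to
two exceptional dimension vectors and an analysis of ten cases. None of
these steps is needed here. We settle $\Sp Y$, together with
$\Sp E^{(b)}$, by applying two kinds of elementary operations to a single
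vector. The other finite families follow from one functor on triples of
flags and one orthogonal splitting. The only facts about algebraic groups
that we quote are the Bruhat decomposition and the dimensions of
symplectic groups and their flag varieties. Our subject is the
classification of finite types, and we do not rederive the table of
orbits in \cite{mwz2}.

The comparison of orbits in \cite{mwz2} uses square roots in a
finite-dimensional algebra, and it fails in characteristic $2$. There the
triples of pairwise complementary Lagrangian planes in a $4$-space lie in
one $\GL_4$-orbit but form two $\Sp_4$-orbits, because a non-degenerate
symmetric form on a plane may or may not be alternating. We cover this
characteristic by one extra statement, Lemma~\ref{lem:two}, which can
otherwise be skipped.

Several of our tools are borrowed. Section~\ref{sec:functor} is the
Bernstein--Gelfand--Ponomarev proof \cite{bgp} of Gabriel's theorem
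\cite{gabriel}, condensed by writing the Coxeter functor and the
Auslander--Reiten formula directly in terms of flags. The splitting in
\S\ref{sec:split} goes back to Quebbemann, Scharlau and Schulte
\cite{qss} and Sergeichuk \cite{serg}; it is applied to triples of
isotropic subspaces in \cite{hlw}. The infinite examples in
\S\ref{sec:class} come from \cite{mwz2} and from Matsuki's work on odd
orthogonal groups \cite[\S2]{matsuki}, and the way we enlarge them is
Matsuki's. In characteristic zero, finiteness in the spherical cases also
follows from Littelmann's list \cite{littelmann} and the theorem of Brion
and Vinberg \cite{brion,vinberg}. We have not found elsewhere the
argument of \S\ref{sec:line} or Lemma~\ref{lem:two}.

\medskip
{\small\noindent\textsc{contents}\quad
\textbf{1.}~Main results \quad
\textbf{1.1.}~Classification of finite types \quad
\textbf{1.2.}~Flag categories \quad
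\textbf{1.3.}~Triples containing a line \quad
\textbf{2.}~Proofs \quad
\textbf{2.1--2.3.}~Proof of Theorem~\ref{th:dynkin} \quad
\textbf{2.4.}~Proof of Theorem~\ref{th:line} \quad
\textbf{2.5.}~Proofs of Theorems~\ref{th:three} and~\ref{th:list}\par}

\section{Main results}

\subsection{Classification of finite types}

We work over an algebraically closed field $\kk$, and all vector spaces
have finite dimension. A \emph{composition} of $m$ is a sequence
$\ba=(a_1,\dots,a_p)$ of non-negative integers with sum $m$. It is
\emph{symmetric} if $a_i=a_{p+1-i}$ for all $i$, and \emph{trivial} if it
has just one non-zero part. A flag of type $\ba$ in a space $V$ is a
chain $0=A_0\subset A_1\subset\dots\subset A_p=V$ with
$\dim A_i/A_{i-1}=a_i$.

Let $(V,\omega)$ be a symplectic space of dimension $2n$. For a symmetric
composition $\ba$ of $2n$, let $\SpFl_\ba(V)$ be the variety of flags of
type $\ba$ with $A_{p-i}=A_i^\perp$ for all $i$. These are the varieties
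$\Sp(V)/P$. A tuple $(\ba_1,\dots,\ba_k)$ is \emph{$\Sp$-finite} if
$\SpFl_{\ba_1}(V)\times\dots\times\SpFl_{\ba_k}(V)$ is a finite union of
$\Sp(V)$-orbits. The following are Theorems 1.1 and 1.2 of \cite{mwz2}.

\begin{theorem}\label{th:three}
An $\Sp$-finite tuple contains at most three non-trivial compositions.
\end{theorem}

\begin{theorem}\label{th:list}
Let $\ba,\bb,\bc$ be symmetric compositions of $2n$ having
$p\le q\le r$ non-zero parts. The triple $(\ba,\bb,\bc)$ is $\Sp$-finite
exactly in the following cases.
\[
\begin{array}{lll}
\text{\rm class}&(p,q,r)&\text{\rm further condition}\\[.3em]
\Sp A&(1,q,r)\\
\Sp D&(2,2,r)\\
\Sp E_6,\Sp E_7,\Sp E_8&(2,3,r)&r=3,4,5\\
\Sp E^{(b)}&(2,3,r)&\bb\text{ \rm has non-zero parts }(1,2n-2,1)\\
\Sp Y&(3,3,r)&\text{\rm one of }\ba,\bb,\bc
 \text{ \rm has non-zero parts }(1,2n-2,1)
\end{array}
\]
\end{theorem}

A flag in $\SpFl_\ba(V)$ is determined by its non-zero isotropic members.
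Let $D\subset\{1,\dots,n\}$ be the set of their dimensions. Then $\ba$
has $2|D|$ non-zero parts if $n\in D$, and $2|D|+1$ otherwise. So a
triple of non-trivial compositions is on the list precisely when its sets
$D_1,D_2,D_3$, taken in some order, satisfy one of
\begin{align}
&D_1=D_2=\{n\};\tag{I}\\
&D_1=\{n\},\quad |D_2|=1,\quad |D_3|\le 2;\tag{II}\\
&D_1=\{1\},\quad |D_2|=1.\tag{III}
\end{align}
The next two subsections give normal forms in these cases.

\subsection{Flag categories}

Fix $p,q,r$, which from now on count zero parts as well. As in
\cite{mwz1}, an object $X=(V;A,B,C)$ of the category $\FF_{pqr}$ is a
vector space with three flags of lengths $p,q,r$. The triple
$\bd=(\ba,\bb,\bc)$ of their types is the \emph{dimension vector} of $X$.
A morphism is a linear map that sends each member of each flag into the
corresponding member. Direct sums are formed member by member. Every
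object is a sum of indecomposable ones, and every idempotent endomorphism
splits an object into its image and kernel.

The dual $X^*$ has underlying space $V^*$; the $i$th member of its first
flag is the annihilator of $A_{p-i}$, and similarly for the other two.
Thus $\Hom(X,X^*)$ is the space of bilinear forms on $V$ that vanish on
all $A_i\times A_{p-i}$, $B_i\times B_{q-i}$ and $C_i\times C_{r-i}$. It
is stable under the transposition $\beta\mapsto\beta^t$. Let $\Alt(X)$ be
its subspace of alternating forms.

A \emph{symplectic object} is a pair $(X,\omega)$ in which
$\omega\in\Alt(X)$ is an isomorphism $X\to X^*$. Each point of a
symplectic triple flag variety is such an object, and two points are in
the same $\Sp(V)$-orbit exactly when the pairs are isomorphic. For an
object $I$ and $\eta\in\Alt(I)$, let $I[\eta]$ be the symplectic object
$I\oplus I^*$ with the form
\[
\omega(v+\xi,\,v'+\xi')=\eta(v,v')+\xi'(v)-\xi(v').
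\]

\begin{theorem}\label{th:dynkin}
Let $(p,q,r)$ be $(2,2,r)$ with $r\ge2$, or $(2,3,5)$.
\begin{enumerate}
\item[(i)] Indecomposable objects of $\FF_{pqr}$ with the same dimension
vector are isomorphic.
\item[(ii)] Every symplectic object is an orthogonal sum of symplectic
objects of the forms $(I,\omega)$ and $I[\eta]$, with $I$ indecomposable.
\item[(iii)] Up to isomorphism, a given indecomposable $I$ yields at most
one symplectic object $(I,\omega)$ and at most two objects $I[\eta]$.
\end{enumerate}
\end{theorem}

\subsection{Triples containing a line}

A \emph{symplectic basis} is a basis $e_1,\dots,e_n$, $f_1,\dots,f_n$
with $\omega(e_i,f_j)=\delta_{ij}$ and
$\omega(e_i,e_j)=\omega(f_i,f_j)=0$.

\begin{theorem}\label{th:line}
Let $\ell$ be a line, $U$ an isotropic subspace, and
$F_1\subset\dots\subset F_n$ a complete isotropic flag in a symplectic
space. There is a symplectic basis in which $F_i$ is spanned by
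$e_1,\dots,e_i$ for all $i$, $U$ is spanned by basis vectors, and $\ell$
is spanned by a sum of distinct basis vectors.
\end{theorem}

\section{Proofs of Theorems \ref{th:three}--\ref{th:line}}

\subsection{Proof of Theorem \ref{th:dynkin}(i)}\label{sec:functor}

In \S\S\ref{sec:functor}--\ref{sec:forms}, the triple $(p,q,r)$ is as in
Theorem~\ref{th:dynkin}, so that $\chi=1/p+1/q+1/r-1$ is positive.

Take objects $X=(V;A,B,C)$ and $X'=(V';A',B',C')$ with $\dim V=m$ and
$\dim V'=m'$. Let $\Hom_A(V,V')$ consist of the linear maps sending each
$A_i$ into $A'_i$, and similarly for $B$ and $C$. The diagonal map
\[
\Hom(V,V')\longrightarrow\bigoplus_{F=A,B,C}\Hom(V,V')/\Hom_F(V,V')
\]
has kernel $\Hom(X,X')$. We define $\Ext(X,X')$ to be its cokernel, and
put $\langle X,X'\rangle=\dim\Hom(X,X')-\dim\Ext(X,X')$. Counting
dimensions,
\begin{equation}\label{eq:euler}
\begin{split}
\langle X,X'\rangle=mm'&-\sum_i a_i(m'-\dim A'_i)\\
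&-\sum_i b_i(m'-\dim B'_i)-\sum_i c_i(m'-\dim C'_i).
\end{split}
\end{equation}
In particular,
\begin{equation}\label{eq:tits}
\langle X,X\rangle=Q(\bd):=
\tfrac12\Bigl(\sum a_i^2+\sum b_i^2+\sum c_i^2-m^2\Bigr)
\ge\tfrac12\chi m^2 .
\end{equation}

Define an additive functor $\tau$ as follows. The space of $\tau X$ is
\[
K=\{(u,v,w)\in A_{p-1}\oplus B_{q-1}\oplus C_{r-1}\mid u+v+w=0\}.
\]
For $i\ge1$, the $i$th members of its three flags are cut out by the
conditions $u\in A_{i-1}$, $v\in B_{i-1}$ and $w\in C_{i-1}$,
respectively. Call $X$ \emph{full} if any two of $A_{p-1}$, $B_{q-1}$,
$C_{r-1}$ span $V$.

\begin{lemma}\label{lem:tau}
\leavevmode
\begin{enumerate}
\item[(a)] $\Ext(X,X')^*\cong\Hom(X',\tau X)$.
\item[(b)] If $X$ is full, then $\tau:\Hom(X,X')\to\Hom(\tau X,\tau X')$
is bijective for every $X'$. Moreover the first flag of $\tau X$ has type
$(*,a_1,\dots,a_{p-1})$, and similarly for the other two.
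\item[(c)] An indecomposable $X$ that is not full has $m=1$ and
$\tau X=0$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Under the trace pairing, the annihilator of $\Hom_A(V,V')$ consists
of the maps $V'\to V$ sending each $A'_i$ into $A_{i-1}$. So
$\Ext(X,X')^*$ consists of the triples of such maps, one for each flag,
with sum zero. These are the morphisms $X'\to\tau X$.

(b) Let $(K_i)$ be the first flag of $\tau X$. Since $X$ is full, the
projection $K\to A_{p-1}$ maps $K_{i+1}$ onto $A_i$, with kernel $K_1$.
This gives the type of the flag. It also shows that a morphism
$g:\tau X\to\tau X'$ induces a map $g_A:A_{p-1}\to A'_{p-1}$ sending each
$A_i$ into $A'_i$. Define $g_B$ and $g_C$ likewise, so that
$g(u,v,w)=(g_Au,g_Bv,g_Cw)$. The map $(u,v,w)\mapsto g_Au+g_Bv+g_Cw$
vanishes on $K$. Hence it descends to a map from
$V=(A_{p-1}\oplus B_{q-1}\oplus C_{r-1})/K$ to $V'$. This is the unique
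morphism $f$ with $\tau f=g$.

(c) Say $B_{q-1}+C_{r-1}$ lies in a hyperplane $H$. Choose
$v\in A_i\setminus H$ with $i$ minimal. The decomposition
$V=\kk v\oplus H$ splits all three flags, so $H=0$. Then
$B_{q-1}=C_{r-1}=0$, and $K=0$.
\end{proof}

\begin{proposition}\label{pr:order}
Let $I$ and $J$ be indecomposable.
\begin{enumerate}
\item[(a)] $\End(I)=\kk$ and $\langle I,I\rangle=1$.
\item[(b)] At least one of $\Hom(I,J)$ and $\Ext(I,J)$ is zero.
\item[(c)] If $f:I\to J$ and $g:J\to I$ are both non-zero, then both are
isomorphisms.
\end{enumerate}
\end{proposition}

\begin{proof}
If $I$ is full, Lemma~\ref{lem:tau} gives $\End(\tau I)\cong\End(I)$ and
$\Ext(\tau I,\tau I)\cong\Ext(I,I)$. So $\tau I$ is indecomposable and
has the same value of $Q$.

Suppose that all the $\tau^iI$ were full. By \eqref{eq:tits} their
dimensions are bounded, so $\tau^iI$ and $\tau^jI$ have the same
dimension vector for some $i<j$. Then the full object
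$X=\tau^iI\oplus\dots\oplus\tau^{j-1}I$ has the same dimension vector as
$\tau X$. By Lemma~\ref{lem:tau}(b), each of its three compositions has
all parts equal. Thus
\[
m=\dim K=(m-m/p)+(m-m/q)+(m-m/r)-m=(1-\chi)m,
\]
which is impossible.

Let $h(I)$ be the least $h\ge 0$ for which $\tau^hI$ is not full. By
Lemma~\ref{lem:tau}(c), this object is one-dimensional and
$\tau^{h+1}I=0$. Since (a) holds for one-dimensional objects, it holds
for $I$.

If $h(I)>h(J)$, then applying $\tau$ exactly $h(J)+1$ times shows that
$\Hom(I,J)=0$. So $\Hom(I,J)\ne0$ implies $h(I)\le h(J)$. On the other
hand, $\Ext(I,J)\neq0$ means $\Hom(J,\tau I)\ne0$, which implies
$h(J)\le h(I)-1$. This proves (b).

In (c) we have $h(I)=h(J)=h$, and $\tau^hf$ and $\tau^hg$ are non-zero
maps between one-dimensional spaces. So $gf$ and $fg$ are non-zero, and
by (a) they are scalars.
\end{proof}

If $I$ and $J$ are indecomposables with the same dimension vector, then
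$\langle I,J\rangle=\langle J,I\rangle=1$ by \eqref{eq:euler}. So there
are non-zero morphisms in both directions, and $I\cong J$. \qed

\subsection{Proof of Theorem \ref{th:dynkin}(ii)}\label{sec:split}

Let $(X,\omega)$ be a non-zero symplectic object, and write
$X=I_1\oplus\dots\oplus I_s$ with each $I_j$ indecomposable. Since
$\omega^{-1}\omega$ is the identity on $I_1$, there is a $j$ such that
the blocks $I_1\to I_j^*$ of $\omega$ and $I_j^*\to I_1$ of $\omega^{-1}$
are both non-zero. By Proposition~\ref{pr:order}(c), $\omega$ identifies
$I_1$ with $I_j^*$.

If the restriction of $\omega$ to $I_1$ or to $I_j$ is an isomorphism
onto the dual, let $Y$ be that summand. Otherwise $j\ne1$, and we put
$Y=I_1\oplus I_j$. The two restrictions are then non-invertible morphisms
$I_1\to I_1^*$ and $I_1^*\to I_1$, so one of them is zero by
Proposition~\ref{pr:order}(c). Hence $Y$, with the restricted form, is
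isomorphic to some $I_1[\eta]$ or $I_j[\eta]$.

In either case let $\iota:Y\to X$ be the inclusion. Then
$\omega_Y=\iota^*\omega\iota$ is an isomorphism, and
$\iota\,\omega_Y^{-1}\iota^*\omega$ is an idempotent endomorphism of $X$
with image $Y$ and kernel $Y^\perp$. So $X$ is the orthogonal sum of the
symplectic objects $Y$ and $Y^\perp$, and we finish by induction on the
dimension. \qed

\subsection{Proof of Theorem \ref{th:dynkin}(iii)}\label{sec:forms}

If $(I,\omega)$ is symplectic, then $\Hom(I,I^*)=\kk\omega$ by
Proposition~\ref{pr:order}(a). Every scalar is a square, so $(I,\omega)$
is unique up to isomorphism.

For $\beta\in\Hom(I,I^*)$ and $t\in\kk^\times$, the automorphisms
\[
v+\xi\mapsto v+\xi+\beta(\,\cdot\,,v),\qquad v+\xi\mapsto tv+t^{-1}\xi
\]
of $I\oplus I^*$ show that
$I[\eta+\beta-\beta^t]\cong I[\eta]\cong I[t^2\eta]$. So it suffices to
prove that
\[
N(I)=\Alt(I)\big/\{\beta-\beta^t\mid\beta\in\Hom(I,I^*)\}
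\]
has dimension at most one. If $\operatorname{char}\kk\neq2$, taking
$\beta=\eta/2$ gives $N(I)=0$, and we are done.

\begin{lemma}\label{lem:two}
If $\operatorname{char}\kk=2$ and $I$ is indecomposable, then
$\dim N(I)\le1$.
\end{lemma}

\begin{proof}
Let $I=(V;A,B,C)$ have dimension vector $\bd$. We may assume that
$\Hom(I,I^*)\ne0$. Then $\Ext(I,I^*)=0$ by
Proposition~\ref{pr:order}(b), and so $\dim N(I)\le\langle I,I^*\rangle$.
Put
\[
\delta=\delta(\bd)=\sum_{i\le p/2}a_i+\sum_{i\le q/2}b_i
+\sum_{i\le r/2}c_i-m .
\]
We show that $\dim N(I)=\max(\delta,0)$, that $\delta\le2$, and that
$\delta=2$ forces $\langle I,I^*\rangle\le1$. Together these prove the
lemma.

\smallskip
\emph{Step 1.} Let $\Bil$, $\Sym$, $\Alt$ be the spaces of all bilinear,
symmetric and alternating forms on $V$, and let $\Sq$ be the space of
squares of linear forms. We have exact sequences
\[
0\to\Sym\to\Bil\to\Alt\to0,\qquad 0\to\Alt\to\Sym\to\Sq\to0,
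\]
in which the surjections send $\beta$ to $\beta-\beta^t$ and to the
function $\beta(v,v)$. For $E=\Bil,\Sym,\Alt$, let $E_A$ consist of the
forms vanishing on all $A_i\times A_{p-i}$. Let $\Sq_A$ consist of the
squares vanishing on $A_{\lfloor p/2\rfloor}$. In a basis adapted to $A$,
the condition on forms prescribes zeros in a symmetric set of matrix
positions, whose diagonal positions correspond to the basis vectors in
$A_{\lfloor p/2\rfloor}$. Hence both sequences remain exact with the
subscript $A$, and likewise with $B$ or $C$.

Write $H^0(E)$ and $H^1(E)$ for the kernel and cokernel of
$E\to E/E_A\oplus E/E_B\oplus E/E_C$. The snake lemma gives exact
sequences
\begin{gather*}
H^0(\Bil)\to H^0(\Alt)\to H^1(\Sym)\to H^1(\Bil)\to H^1(\Alt)\to0,\\
H^1(\Alt)\to H^1(\Sym)\to H^1(\Sq)\to0 .
\end{gather*}
Since $H^1(\Bil)=\Ext(I,I^*)=0$, we get
$N(I)\cong H^1(\Sym)\cong H^1(\Sq)$.

Let $S$ be the one-dimensional object whose flags are zero exactly in the
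positions $i\le p/2$, $i\le q/2$ and $i\le r/2$, respectively. Squaring
is a semilinear bijection $V^*\to\Sq$, so
$\dim H^1(\Sq)=\dim\Ext(I,S)$. By \eqref{eq:euler} we have
$\langle I,S\rangle=-\delta$, so this dimension is $\max(\delta,0)$ by
Proposition~\ref{pr:order}(b).

\smallskip
\emph{Step 2.} We claim that $\delta(\bd)\le2$ for every dimension vector
with $Q(\bd)=1$. For $(2,2,r)$, put $u=a_1-m/2$ and $v=b_1-m/2$. These
lie in $\frac12\mathbb Z$, so
\[
\delta=u+v+\sum_{i\le r/2}c_i\le 2u^2+2v^2+\sum_i c_i^2=2Q(\bd)=2 .
\]
For $(2,3,5)$, put $u=a_1-m/2$, $v=b_1-m/3$ and $w=c_1+c_2-2m/5$.
Averaging the parts within each of the groups $(b_2,b_3)$, $(c_1,c_2)$,
$(c_3,c_4,c_5)$ does not increase $Q$. Hence
\[
2\ge\tfrac1{30}m^2+2u^2+\tfrac32v^2+\tfrac56w^2,
\qquad \delta=\tfrac7{30}m+u+v+w .
\]
By the Cauchy--Schwarz inequality,
$\delta^2\le2\bigl(\frac{49}{30}+\frac12+\frac23+\frac65\bigr)=8$, which
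proves the claim.

\smallskip
\emph{Step 3.} Suppose that $\delta=2$ for $I$. Exchanging $a_i$ and
$a_{p+1-i}$ preserves $Q$, so by Step~2 it cannot increase $\delta$. Thus
$a_i\ge a_{p+1-i}$ for all $i\le p/2$. Summing gives
$\dim A_j\ge m-\dim A_{p-j}$ for $j\le p/2$, and hence for all $j$ by
symmetry. The same holds for $B$ and $C$. So each member of each flag of
$I^*$ has at most the dimension of the corresponding member for $I$. Now
\eqref{eq:euler} gives $\langle I,I^*\rangle\le\langle I,I\rangle=1$.
\end{proof}

\subsection{Proof of Theorem \ref{th:line}}\label{sec:line}

By the Bruhat decomposition, there is a symplectic basis in which $F$ and
$U$ have the required form. It remains to move $\ell$ by the stabilizer
of $F$ and $U$.

Put $R=\{i\mid f_i\in U\}$. As $U$ is isotropic, $e_i\notin U$ for
$i\in R$. So the stabilizer contains the diagonal torus of $\Sp(V)$ and,
for all $t\in\kk$, the maps
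\begin{align*}
&f_i\mapsto f_i+te_i &&(i\notin R),\\
&e_j\mapsto e_j+te_i,\quad f_i\mapsto f_i-tf_j &&(i<j,\ \ i,j\in R),
\end{align*}
where the basis vectors not shown are fixed.

Let $v=\sum(x_ie_i+y_if_i)$ span $\ell$. A map of the first kind adds
$ty_i$ to $x_i$, so we can arrange that $x_iy_i=0$ for all $i\notin R$.
A map of the second kind adds $tx_j$ to $x_i$, and changes no other
coordinate except $y_j$. Using the largest $j\in R$ with $x_j\ne0$, if
there is one, we can make $x_i=0$ for every other $i\in R$.

Now at most one product $x_iy_i$ is non-zero. If there is one, rescale
$v$ to make it $1$. The torus acts by
$(x_i,y_i)\mapsto(t_ix_i,t_i^{-1}y_i)$, so it can then make every
non-zero coordinate equal to $1$. \qed

\subsection{Proofs of Theorems \ref{th:three} and \ref{th:list}}
\label{sec:class}

Forgetting some isotropic subspaces, or whole flags, is an equivariant
surjection of multiple flag varieties. It therefore preserves
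$\Sp$-finiteness.

The triples on the list are $\Sp$-finite. For $\Sp A$ this is the Bruhat
decomposition. In case (I) the triples of flags are symplectic objects of
$\FF_{22r}$. In case (II), after repeating members of flags if necessary,
they are symplectic objects of $\FF_{235}$. Theorem~\ref{th:dynkin}
leaves only finitely many such objects of dimension $2n$, up to
isomorphism. Case (III) follows from Theorem~\ref{th:line}.

For the converse, we describe tuples by their sets $D_1,\dots,D_k$.

\begin{lemma}\label{lem:infinite}
No tuple in the second column below is $\Sp$-finite. Here the $d_i$ are
arbitrary elements of $\{1,\dots,n\}$, and $1<\mu_i<n$.
\[
\begin{array}{c|l|c|l|l}
&D_1,D_2,\dots&n'&\text{\rm model in }\Sp_{2n'}&\dim\YY\\ \hline
1&\{d_1\},\{d_2\},\{d_3\},\{d_4\}&1&\{1\},\{1\},\{1\},\{1\}&1+1+1+1\\
2&\{d_1\},\{d_2<d_3\},\{d_4<d_5\}&2&\{\min(d_1,2)\},\{1,2\},\{1,2\}
 &3+4+4\\
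3&\{n\},\{\mu_1\},\{d_1<d_2<d_3\}&3&\{3\},\{2\},\{1,2,3\}&6+7+9\\
4&\{\mu_1\},\{\mu_2\},\{1,n\}&3&\{2\},\{2\},\{1,3\}&7+7+8\\
5&\{\mu_1\},\{\mu_2\},\{\mu_3\}&3&\{2\},\{2\},\{2\}&7+7+7
\end{array}
\]
\end{lemma}

\begin{proof}
Write $V$ as an orthogonal sum $W\oplus W'$ with $\dim W=2n'$. Let $\YY$
be the multiple flag variety of $W$ described by the model. It is
irreducible, and its dimension is shown in the last column.

Let $\YY^\circ\subset\YY$ be the open set where the isotropic members of
the flags span $W$. It is not empty. In rows 1--3, use two complementary
Lagrangian subspaces. In rows 4 and 5, use the planes with bases
$(e_1,e_2)$, $(e_3,f_1)$, $(f_2,f_3)$, extending the last to a Lagrangian
subspace in row~4.

We claim that $\YY$ has no dense $\Sp(W)$-orbit. In rows 1--4 its
dimension exceeds that of $\Sp(W)$, which is $3,10,21$ for $n'=1,2,3$. In
row 5, choose bases of the three planes. Let $\Delta$ be the determinant
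of these six vectors, and let $\Delta_{ij}$ be the determinant of the
pairing between the $i$th and $j$th planes. The rational function
$\Delta^2/(\Delta_{12}\Delta_{23}\Delta_{31})$ does not depend on the
bases and is $\Sp(W)$-invariant. It is non-zero at a general point, but
it vanishes at three pairwise complementary Lagrangian planes of a
non-degenerate $4$-dimensional subspace. This proves the claim. It
follows that $\YY^\circ$ contains infinitely many orbits.

Fix a complete isotropic flag $0=L_0\subset\dots\subset L_{n-n'}$ in
$W'$. Match each dimension $e$ in the model with the dimension $d$ in the
same position of the second column. In every row $0\le d-e\le n-n'$, and
$d-e$ is non-decreasing along each flag. So replacing each isotropic
member $U$ by $U\oplus L_{d-e}$ turns a point $y\in\YY^\circ$ into a
multiple flag $\tilde y$ of type $(D_1,D_2,\dots)$ in $V$.

The isotropic members of $\tilde y$ span $W\oplus L$, where $L$ is the
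largest $L_i$ used. An element of $\Sp(V)$ that takes $\tilde y$ to
$\tilde z$, for $y,z\in\YY^\circ$, therefore preserves $W\oplus L$ and
its radical $L$. It induces an element of $\Sp(W)$ taking $y$ to $z$.
Thus distinct orbits in $\YY^\circ$ give distinct $\Sp(V)$-orbits.
\end{proof}

Row 1 proves Theorem~\ref{th:three}. Now let $D_1,D_2,D_3$ be non-empty
sets forming an $\Sp$-finite triple. By row 2, two of them are
singletons, say $D_1=\{d_1\}$ and $D_2=\{d_2\}$ with $d_1\le d_2$.
\begin{itemize}
\item If $d_1=1$, then (III) holds.
\item If $d_1=d_2=n$, then (I) holds.
\item If $1<d_1<d_2=n$, then $|D_3|\le2$ by row 3, and (II) holds.
\item If $1<d_1\le d_2<n$, then rows 4 and 5 leave only $D_3=\{1\}$ or
$D_3=\{n\}$, and (III) or (II) holds.
\end{itemize}
This completes the proof of Theorem~\ref{th:list}. \qed

\end{document}
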